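\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\twr}{twr}
\DeclareMathOperator{\Mil}{Mil}
\newcommand{\cS}{\mathcal S}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\title{An Erd\H{o}s--Rado Bound for Milliken's Tree Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the numbers in Milliken's Ramsey theorem for trees by a tower whose height depends only on the objects being coloured. Specifically, if the strong subtrees of height $s$ in a product of $d$ complete $b$-ary trees of height $n$ are coloured with $r$ colours, then some strong subtree of height $k$ is monochromatic once $n\ge \twr_{3s+1}(Ck)$, where $C=C(b,d,r)$. A tower of height $s$ is necessary for $r\ge4$. By the same approach we show that the Ramsey number for pairs of vertices in a binary tree is $2^{2^{\Theta(k)}}$. This replaces a tower of height linear in $k$ and answers a question of Fioravanti, Hanneke, Moran, Schefler and Tsubari.
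\end{abstract}

\section{Introduction}

By Ramsey's theorem, for all $s,k,r$ there is a least integer $N=R_r^{(s)}(k)$ such that every $r$-colouring of the $s$-subsets of an $N$-set is constant on the $s$-subsets of some $k$-set. Write $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$. Erd\H{o}s and Rado \cite{ER} proved that $R_r^{(s)}(k)\le\twr_s(Ck)$, and the stepping-up lemma of Erd\H{o}s and Hajnal (see \cite{EHR,GRS}) gives $R_r^{(s)}(k)\ge\twr_s(ck)$ for $r\ge4$ and large $k$. Here $c,C>0$ depend on $s$ and $r$. The height of the tower is therefore governed by the size of the sets being coloured, and does not grow with the size of the set being sought.

We prove that the same is true for trees. Fix $b\ge2$ and $d\ge1$, and let $\Sigma=\{0,\dots,b-1\}$. The \emph{complete $b$-ary tree of height $n$} is the set $T_n$ of words over $\Sigma$ of length less than $n$. The length $|x|$ of a word is its \emph{level}, and $x\preceq y$ means that $x$ is a prefix of $y$. A \emph{subtree of height $k$} is a map $\phi\colon T_k\to T_n$ such that $\phi(u)a\preceq\phi(ua)$ whenever $a\in\Sigma$ and $ua\in T_k$. Such a map is determined by its image, and we identify the two. The subtree is \emph{strong} if $|\phi(u)|$ depends only on $|u|$, so that it occupies exactly $k$ levels. A \emph{strong forest} (also known as a vector strong subtree) is a $d$-tuple of strong subtrees that occupy the same levels. We write $\cS_k(n)$ for the set of strong forests of height $k$ in $T_n$, and compose forests coordinatewise.

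Let $\Mil_r(s,k)$ be the least $n$ such that, for every $r$-colouring of $\cS_s(n)$, there is $\Phi\in\cS_k(n)$ for which all the forests $\Phi\circ\Psi$ with $\Psi\in\cS_s(k)$ have the same colour. We suppress $b$ and $d$ in the notation. These numbers exist by the theorem of Halpern and L\"auchli \cite{HL} when $s=1$, and by Milliken's theorem \cite{M79,M81} in general. The two theorems are the basis of the Ramsey theory of trees; see \cite{DK,Tod} for their applications. Colouring a forest according to the levels it occupies shows that
\begin{equation}\label{eq:lower}
\Mil_r(s,k)\ge R_r^{(s)}(k).
\end{equation}

The known upper bounds are far larger than this. For $s=d=1$, Pach, Solymosi and Tardos \cite{PST} obtained a bound that is linear in $k$. For general $s$, the first explicit bounds are due to Soki\'c \cite{Sok}. They lie in the class $\mathcal E^{5+s}$ of the Grzegorczyk hierarchy (see \cite[Section 2]{DKT}), in which the tower function already belongs to $\mathcal E^4$. Dodos and Kanellopoulos \cite[Theorem 3.28]{DK} give a bound that is primitive recursive in all the parameters. These proofs rest on the Hales--Jewett theorem, for which Shelah \cite{She} has recently announced improved bounds. However, they choose the subtree one level at a time and apply a Ramsey theorem after every choice, so even an exponential cost for each application would lead to a tower whose height grows with $k$. To our knowledge, no tower of fixed height was known to suffice even for $s=2$ and a single binary tree. Our main result gives such a bound for every $s$.

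\begin{theorem}\label{thm:mil}
For all $b,r\ge2$ and $d\ge1$ there is $C=C(b,d,r)$ such that, for all $k\ge s\ge1$,
\[
\Mil_r(s,k)\le\twr_{3s+1}(Ck).
\]
\end{theorem}

By \eqref{eq:lower}, the height of the tower is optimal up to a constant factor.

A second Ramsey theorem for trees was found by Fioravanti, Hanneke, Moran, Schefler and Tsubari \cite{FHMST} in their work on private learning. Here $b=2$, the subtree need not be strong, and we colour sets of vertices. A pair of vertices has \emph{left type} if it can be written as $\{x,y\}$ with $x0\preceq y$, \emph{right type} if it can be written as $\{x,y\}$ with $x1\preceq y$, and \emph{incomparable type} otherwise. Let $P_r(k)$ be the least $n$ such that every $r$-colouring of the pairs in $T_n$ admits a subtree of height $k$ in which the colour of a pair depends only on its type.

\begin{theorem}[Fioravanti, Hanneke, Moran, Schefler and Tsubari]\label{thm:fhmst}
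\leavevmode
\begin{enumerate}
\item[i)] If only the left pairs, or only the right pairs, are coloured, then a tree of height $2^{O(rk\log r)}$ suffices.
\item[ii)] $P_r(k)$ is at most a tower of twos of height $O(rk)$.
\end{enumerate}
\end{theorem}

The tower in (ii) comes from the incomparable pairs, and the authors of \cite{FHMST} ask whether their bounds can be improved. We determine the rate of growth of $P_r(k)$ for every fixed $r$: it is doubly exponential.

\begin{theorem}\label{thm:pairs}
For all $r\ge2$ and $k\ge4$, we have $2^{2^{k-4}}<P_r(k)\le r^{4^{r^3k}}$.
\end{theorem}

The method is in the spirit of Gir\~ao, Kronenberg and Scott \cite{GKS}, who removed the dependence of the tower height on the dimension in a Ramsey theorem for Cartesian products of cliques. They aim first for a \emph{consistent} structure, in which colours do not depend on the later coordinates. They also hand a dense set from each step of an induction to the next, so that a step only raises a density to a power. Both ideas have analogues here, and we borrow their terminology. Our consistent structures are tree versions of the end-homogeneous sets of Erd\H{o}s and Rado, and we build them while keeping a dense set of possible next levels. The additional difficulty in a forest is that all the current branches have to split on one level, in all $b$ directions, at a point which itself lies in the dense set. The closest earlier work on this is the density Halpern--L\"auchli theorem of Dodos, Kanellopoulos and Karagiannis \cite{DKK} and its finite version by Dodos, Kanellopoulos and Tyros \cite{DKT}. The bounds in \cite{DKT} are of Ackermann type in the number of trees, and their proof uses Milliken's theorem, so we give a direct argument by convexity instead.

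Theorem \ref{thm:mil} also applies to larger sets of vertices. The \emph{meet} of two words is their longest common prefix, and the \emph{closure} $\bar A$ of a set $A$ in a binary tree consists of $A$ and the meets of its pairs. Following \cite{FHMST}, two sets $A,A'$ have the same \emph{type} if some bijection $\bar A\to\bar A'$ sends $A$ to $A'$ and preserves the relations $x0\preceq y$ and $x1\preceq y$. Define $P_r^{(m)}(k)$ like $P_r(k)$, but for colourings of $m$-sets. It is shown in \cite{FHMST} that these numbers exist and are at least $R_r^{(m)}(k)$. For $m\ge3$, upper bounds are given there only for colourings of chains.

\begin{corollary}\label{cor:sets}
For all $m,r\ge2$ there is $C=C(m,r)$ such that $P_r^{(m)}(k)\le\twr_{6m-1}(Ck)$ for all $k$.
\end{corollary}

Section \ref{sec:mil} contains the proof of Theorem \ref{thm:mil}, and Section \ref{sec:pairs} contains the proofs of Theorem \ref{thm:pairs} and Corollary \ref{cor:sets}. Two open problems are given in Section \ref{sec:conc}.

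\section{Upper bound on $\Mil_r(s,k)$}\label{sec:mil}

Positions in a word are numbered from $0$, and tuples of words are concatenated coordinatewise. We write $[t]=\{1,\dots,t\}$. Note that a subtree preserves meets, and so is determined by the vertices on its top level. By convention, $\cS_0(n)$ has one element, the empty forest, and $\Mil_r(0,k)=k$.

For $s\ge1$ and $\Psi\in\cS_s(m)$, let $\Psi^-\in\cS_{s-1}(m-1)$ be the forest obtained by deleting the top level of $\Psi$. Given an $r$-colouring $c$ of $\cS_s(n)$, we say that $\Phi\in\cS_m(n)$ is \emph{consistent} if there is an $r$-colouring $\chi$ of $\cS_{s-1}(m-1)$ such that
\[
c(\Phi\circ\Psi)=\chi(\Psi^-)\qquad\text{for every }\Psi\in\cS_s(m).
\]
We will find a consistent forest at the cost of three exponentials, after which Theorem \ref{thm:mil} follows by induction on $s$. The argument has two parts. We first show that a dense set contains a point at which it can be split, with only a polynomial loss of density. We then split repeatedly to build the forest.

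We need two standard inequalities for boxes. Let $U_1,\dots,U_t$ be finite non-empty sets, and choose $u_{i,a}\in U_i$ uniformly and independently for $i\in[t]$ and $a\in\Sigma$. For $\ba\in\Sigma^t$, put $u_\ba=(u_{1,a_1},\dots,u_{t,a_t})$. For $Y\subseteq U_1\times\dots\times U_t$, define
\[
\Lambda(Y)=\PP(u_\ba\in Y\text{ for all }\ba\in\Sigma^t).
\]
Part (i) below is the box argument of Erd\H{o}s \cite{Erd}, and part (ii) is a form of the Gowers--Cauchy--Schwarz inequality.

\begin{lemma}\label{lem:box}
Let $B=b^t$.
\begin{enumerate}
\item[i)] If $Y$ has density $\rho$ in $U_1\times\dots\times U_t$, then $\Lambda(Y)\ge\rho^B$.
\item[ii)] For any sets $Y_\ba\subseteq U_1\times\dots\times U_t$, where $\ba\in\Sigma^t$, we have
\[
\PP(u_\ba\in Y_\ba\text{ for all }\ba)\le\frac1B\sum_\ba\Lambda(Y_\ba).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $p_j$ be the probability that $u_\ba\in Y$ for all $\ba\in\Sigma^j\times\{0\}^{t-j}$, so $p_0=\rho$ and $p_t=\Lambda(Y)$. Condition on all the $u_{i,a}$ with $i\ne j$. The event defining $p_j$ is then an intersection of $b$ independent events with a common probability $h$, where $\E h=p_{j-1}$. Hence $p_j=\E h^b\ge p_{j-1}^b$.

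For (ii), condition in the same way. The conditional probability is $\prod_{a\in\Sigma}h_a$, where $h_a$ accounts for those $\ba$ with $a_j=a$. This is at most $b^{-1}\sum_a h_a^b$. Now $\E h_a^b$ is the probability on the left of (ii) for a new family of sets, in which the $j$th coordinate of the index of $Y_\ba$ is always replaced by $a$. Doing this for $j=1,\dots,t$ in turn leaves the average over the $B$ constant families.
\end{proof}

Fix $n$, and let $V_t$ be the set of $t$-tuples $\bx$ of words in $T_n$ that have a common length, denoted by $|\bx|$. Following Furstenberg and Weiss \cite{FW}, we give all levels the same mass, and use the probability measure $\mu(\bx)=b^{-t|\bx|}/n$ on $V_t$. For $X\subseteq V_t$ and $\bw\in V_t$, let $X^\bw\subseteq V_{tb}$ be the set of tuples $\by=(y_{i,a})_{i\in[t],a\in\Sigma}$ such that
\[
(w_1a_1y_{1,a_1},\dots,w_ta_ty_{t,a_t})\in X\qquad\text{for every }\ba\in\Sigma^t.
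\]
Thus $\by$ selects a vertex above each child of each $w_i$, and we land in $X$ however we pick one of the selected vertices in each coordinate.

\begin{lemma}\label{lem:split}
Let $B=b^t$, $0<\eps\le1/2$ and $n\ge\eps^{-7B}$. If $X\subseteq V_t$ has $\mu(X)\ge\eps$, then $\mu(X^\bw)\ge\eps^{5B}$ for some $\bw\in X$.
\end{lemma}

\begin{proof}
For $|\bw|\le\ell<n$, let $Y_\ell(\bw)$ be the set of $\bu\in(\Sigma^{\ell-|\bw|})^t$ with $\bw\bu\in X$. Let $\rho_\ell(\bw)$ be its density, and let $\gamma_\ell(\bw)=\Lambda(Y_\ell(\bw))$. For $\ell>|\bw|$, let $\beta_\ell(\bw)$ be the density of $X^\bw$ among the tuples of length $\ell-|\bw|-1$, and put
\[
\bar\gamma_\ell(\bw)=\frac1B\sum_{\ba\in\Sigma^t}\gamma_\ell(\bw\ba),\qquad
\Delta_\ell(\bw)=\bar\gamma_\ell(\bw)-\gamma_\ell(\bw).
\]
We claim that
\begin{equation}\label{eq:beta}
\Delta_\ell(\bw)\ge0\qquad\text{and}\qquad \beta_\ell(\bw)\ge\rho_\ell(\bw)^B-4^B\Delta_\ell(\bw).
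\end{equation}

In the experiment that defines $\gamma_\ell(\bw)$, reveal the first letter $\pi_i(a)$ of each word $u_{i,a}$. Let $F(\pi)$ be the conditional probability of success, and write $\pi(\ba)=(\pi_1(a_1),\dots,\pi_t(a_t))$. Lemma \ref{lem:box}(ii), applied to the sets $Y_\ell(\bw\pi(\ba))$, gives
\[
F(\pi)\le F^*(\pi):=\frac1B\sum_{\ba}\gamma_\ell(\bw\pi(\ba)).
\]
Since $\E F=\gamma_\ell(\bw)$ and $\E F^*=\bar\gamma_\ell(\bw)$, the non-negative function $F^*-F$ has mean $\Delta_\ell(\bw)$. If every $\pi_i$ is a permutation of $\Sigma$, then $F(\pi)=\beta_\ell(\bw)$ and $F^*(\pi)=\bar\gamma_\ell(\bw)$. This happens with probability $(b!/b^b)^t\ge4^{-bt}\ge4^{-B}$. Therefore $\bar\gamma_\ell(\bw)-\beta_\ell(\bw)\le4^B\Delta_\ell(\bw)$. By Lemma \ref{lem:box}(i) we have $\bar\gamma_\ell(\bw)\ge\gamma_\ell(\bw)\ge\rho_\ell(\bw)^B$, and \eqref{eq:beta} follows.

Write $\E_j$ for the average over all $\bw$ of length $j$. For each $\ell$, the sum $\sum_{j<\ell}\E_j\Delta_\ell=\sum_{j<\ell}(\E_{j+1}\gamma_\ell-\E_j\gamma_\ell)$ telescopes, and so is at most $1$. By \eqref{eq:beta} and Jensen's inequality,
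\[
\sum_{\bw\in X}\mu(\bw)\mu(X^\bw)=\frac1{n^2}\sum_{j<\ell<n}\E_j(1_X\beta_\ell)\ge Q^B-\frac{4^B}{n},
\qquad\text{where }Q=\frac1{n^2}\sum_{j<\ell<n}\E_j(1_X\rho_\ell).
\]
To estimate $Q$, choose a uniformly random tuple of length $n-1$, and let $Z$ be the number of its $n$ prefixes that lie in $X$. Then $\E Z=n\mu(X)\ge\eps n\ge2$, and so
\[
Q=\frac1{n^2}\E\binom Z2\ge\frac{\E Z\,(\E Z-1)}{2n^2}\ge\frac{\eps^2}4\ge\eps^4.
\]
As $4^B/n\le\eps^{5B}$, we obtain $\sum_{\bw\in X}\mu(\bw)\mu(X^\bw)\ge\eps^{4B}-\eps^{5B}\ge\eps^{5B}$. Since $\mu(X)\le1$, some $\bw\in X$ is as required.
\end{proof}

\begin{lemma}\label{lem:consistent}
Let $s,m\ge1$ and $n\ge r^{b^{db^{m+1}}}$. Then every $r$-colouring $c$ of $\cS_s(n)$ admits a consistent forest of height $m$.
\end{lemma}

\begin{proof}
Put $t_j=db^j$ and $B_j=b^{t_j}$, and define $\eps_0=1/r$ and $\eps_{j+1}=\eps_j^{6B_j}$. For $j\le m-2$ we have
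\[
\log_r\big(\eps_j^{-7B_j}\big)\le\prod_{i=0}^{m-2}7B_i\le b^{4(t_0+\dots+t_{m-2})}\le b^{db^{m+1}},
\]
so Lemma \ref{lem:split} is available with $t=t_j$ and $\eps=\eps_j$.

We add one level at a time. Suppose that $\Phi_j=(\phi_1,\dots,\phi_d)\in\cS_j(n)$ has been chosen. Index the coordinates of $V_{t_j}$ by the pairs $(i,u)\in[d]\times\Sigma^j$. Let $z_{i,u}$ be the empty word if $j=0$, and let $z_{i,u}=\phi_i(v)a$ if $u=va$ with $a\in\Sigma$. Call $\by\in V_{t_j}$ a \emph{candidate} if the words $z_{i,u}y_{i,u}$ lie in $T_n$. In this case, setting $\phi_i(u)=z_{i,u}y_{i,u}$ extends $\Phi_j$ to a forest $\Phi_j[\by]\in\cS_{j+1}(n)$. Along with $\Phi_j$, we maintain a set $X_j$ of candidates with $\mu(X_j)\ge\eps_j$ and a colouring $\chi$ of $\cS_{s-1}(j)$ such that
\begin{equation}\label{eq:invariant}
c(\Phi_j[\by]\circ\Psi)=\chi(\Psi^-)\qquad\text{for all }\by\in X_j\text{ and }\Psi\in\cS_s(j+1).
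\end{equation}
We start with the empty forest $\Phi_0$. If $s\ge2$, take $X_0=V_d$, so that \eqref{eq:invariant} is vacuous. If $s=1$, then $c$ is a colouring of $V_d$; we let $X_0$ be a colour class of largest measure, and let $\chi$ give its colour to the empty forest.

Now let $j\le m-2$. By Lemma \ref{lem:split}, there is $\bw\in X_j$ with $\mu(X_j^\bw)\ge\eps_j^{5B_j}$. Set $\Phi_{j+1}=\Phi_j[\bw]$. If we identify the index $((i,u),a)$ with $(i,ua)$, then every $\by\in X_j^\bw$ is a candidate for $\Phi_{j+1}$. Consider such a $\by$ and a forest $\Psi\in\cS_s(j+2)$. There are three cases.

First, suppose that $\Psi$ avoids level $j+1$. Then $\Phi_{j+1}[\by]\circ\Psi=\Phi_j[\bw]\circ\Psi$, which has colour $\chi(\Psi^-)$ by \eqref{eq:invariant}.

Next, suppose that $\Psi$ occupies level $j+1$ but not level $j$. Any two top vertices in the same tree of $\Psi$ have their meet below level $j$, and so have different parents. Deleting the last letter of every top vertex therefore gives a forest $\Psi'\in\cS_s(j+1)$ with $(\Psi')^-=\Psi^-$. Moreover, we can choose letters $a_{i,u}$, for $(i,u)\in[d]\times\Sigma^j$, so that $a_{i,u}=a$ whenever $ua$ is a top vertex of the $i$th tree of $\Psi$. Define $\by'$ by
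\[
y'_{i,u}=w_{i,u}\,a_{i,u}\,y_{i,ua_{i,u}}.
\]
Then $\by'\in X_j$ by the definition of $X_j^\bw$, and $\Phi_{j+1}[\by]\circ\Psi=\Phi_j[\by']\circ\Psi'$. By \eqref{eq:invariant}, the colour is again $\chi(\Psi^-)$.

Finally, suppose that $\Psi$ occupies both levels $j$ and $j+1$. The top vertices of $\Psi$ are then exactly the children of the top vertices of $\Psi^-$. Hence $\Psi\mapsto\Psi^-$ is a bijection from these forests to the members of $\cS_{s-1}(j+1)$ on which $\chi$ is not yet defined. Each such $\Psi$ is determined by its vertices on level $j$, so there are at most $2^{t_j}\le B_j$ of them. Partition $X_j^\bw$ according to the colours $c(\Phi_{j+1}[\by]\circ\Psi)$ of all these forests, and let $X_{j+1}$ be a part of largest measure. Then
\[
\mu(X_{j+1})\ge r^{-B_j}\eps_j^{5B_j}\ge\eps_{j+1}.
\]
For each $\Psi$ in this last case, define $\chi(\Psi^-)$ to be the common colour of $\Phi_{j+1}[\by]\circ\Psi$ over $\by\in X_{j+1}$. This establishes \eqref{eq:invariant} for $j+1$.

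When the process ends, $\Phi_{m-1}[\by]$ is consistent for any $\by$ in the non-empty set $X_{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mil}]
Let $G(x)=r^{b^{db^{x+2}}}$. We first show that
\begin{equation}\label{eq:recursion}
\Mil_r(s,k)\le G(\Mil_r(s-1,k)).
\end{equation}
Let $m=\Mil_r(s-1,k)+1$ and $n=G(m-1)$, and let $c$ be an $r$-colouring of $\cS_s(n)$. Lemma \ref{lem:consistent} gives a consistent forest $\Phi\in\cS_m(n)$, with an associated colouring $\chi$ of $\cS_{s-1}(m-1)$. By the choice of $m$, there is $\Theta\in\cS_k(m-1)$ such that $\chi$ is constant on $\{\Theta\circ\Omega:\Omega\in\cS_{s-1}(k)\}$. For every $\Psi\in\cS_s(k)$ we have $c(\Phi\circ\Theta\circ\Psi)=\chi(\Theta\circ\Psi^-)$. Thus $\Phi\circ\Theta$ is monochromatic, which proves \eqref{eq:recursion}.

Choose $C_0=C_0(b,d,r)\ge1$ so that $G(x)\le\twr_4(C_0x)$ for all $x\ge1$, and put $C=2C_0$. Then $C\,G(x)\le\twr_4(C_0x)^2\le\twr_4(Cx)$ for $x\ge1$. By \eqref{eq:recursion},
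\[
C\Mil_r(s,k)\le\twr_4\big(C\Mil_r(s-1,k)\big).
\]
As $\Mil_r(0,k)=k$, induction on $s$ gives $C\Mil_r(s,k)\le\twr_{3s+1}(Ck)$.
\end{proof}

\section{Bounds on $P_r(k)$}\label{sec:pairs}

From now on $b=2$. Corollary \ref{cor:sets}, which we prove at the end of this section, bounds $P_r(k)$ by a tower of fixed height. Reaching two exponentials takes a more economical density argument. Since the subtrees need not be strong, we can treat the two sides of a vertex separately, and we never have to work in a product of many trees.

Fix an $r$-colouring of the pairs in $T_n$. We call a subtree \emph{consistent} if the colour of a pair of its vertices depends only on the type and the meet of the pair. A subtree $S$ of height $k+1\ge2$ consists of a root $w$ and two subtrees $S_0,S_1$ of height $k$, lying above $w0$ and $w1$ respectively. It is consistent if and only if $S_0$ and $S_1$ are consistent and each of $\{w\}\times S_0$, $\{w\}\times S_1$ and $S_0\times S_1$ is monochromatic.

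For a word $z$ of length at most $n$, define a measure $\mu_z$ on $T_n$ by $\mu_z(x)=2^{|z|-|x|}/n$ if $z\preceq x$, and $\mu_z(x)=0$ otherwise. Its total mass is at most $1$. The first lemma takes the place of Lemma \ref{lem:split}.

\begin{lemma}\label{lem:split2}
For every $X\subseteq T_n$, every word $z$ of length at most $n$ and every integer $q\ge1$,
\[
\sum_{w\in X}\mu_z(w)\,\mu_{w0}(X)^q\mu_{w1}(X)^q\ge\frac{\mu_z(X)^{2q+1}}{2q+1}-\frac{5q}{\sqrt n}.
\]
\end{lemma}

\begin{proof}
Write $f(w)=\mu_w(X)\in[0,1]$. For $w\in T_n$, put $g(w)=\frac12(f(w0)+f(w1))$ and $h(w)=\frac12|f(w0)-f(w1)|$, and note that $f(w)=g(w)+1_X(w)/n$. Since $f$ vanishes on words of length $n$, for every $p\ge2$ we have the telescoping identity
\begin{equation}\label{eq:telescope}
f(z)^p=n\sum_{w\in T_n}\mu_z(w)\Big(f(w)^p-\tfrac12f(w0)^p-\tfrac12f(w1)^p\Big).
\end{equation}
By convexity, the bracket is at most $f(w)^p-g(w)^p\le p\,1_X(w)f(w)^{p-1}/n$. Taking $p=2q+1$ gives
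\begin{equation}\label{eq:moment}
\sum_{w\in X}\mu_z(w)f(w)^{2q}\ge\frac{f(z)^{2q+1}}{2q+1}.
\end{equation}
When $p=2$, the bracket in \eqref{eq:telescope} equals $f(w)^2-g(w)^2-h(w)^2$, which is at most $2/n-h(w)^2$. As the left side is non-negative, $\sum_w\mu_z(w)h(w)^2\le2/n$. By the Cauchy--Schwarz inequality, $\sum_w\mu_z(w)h(w)\le\sqrt{2/n}$.

Both $f(w0)$ and $f(w1)$ are within $h(w)+1/n$ of $f(w)$, so
\[
f(w0)^qf(w1)^q\ge f(w)^{2q}-2q\big(h(w)+1/n\big).
\]
Sum this over $w\in X$ with weights $\mu_z(w)$ and apply \eqref{eq:moment}. The error is at most $2q(\sqrt{2/n}+1/n)\le5q/\sqrt n$.
\end{proof}

We extend $\mu_z$ to subtrees. A subtree of height $1$ is a vertex, whose weight is already defined, and a taller subtree $S=(w,S_0,S_1)$ receives the weight $\mu_z(S)=\mu_z(w)\mu_{w0}(S_0)\mu_{w1}(S_1)$. By induction, the subtrees of any given height have total weight at most $1$. Let $W_k(z,X)$ be the total $\mu_z$-weight of the consistent subtrees of height $k$ that are contained in $X$.

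The next lemma bounds $W_k(z,X)$ from below by a fixed power of the density of $X$. Having such a bound for all sets $X$ lets us apply it on the two sides of the root in turn, in a way related to dependent random choice \cite{FS}.

\begin{lemma}\label{lem:count}
For every $k\ge1$, every $X\subseteq T_n$ and every word $z$ of length at most $n$,
\[
W_k(z,X)\ge r^{-4^k}\mu_z(X)^{2^k-1}-\frac{4^k}{\sqrt n}.
\]
\end{lemma}

\begin{proof}
We have $W_1(z,X)=\mu_z(X)$, so the statement holds for $k=1$. Assume it for $k$, and write $q=2^k-1$, $\alpha=r^{-4^k}$ and $\eta=4^k/\sqrt n$.

Fix $w\in X$ with $z\preceq w$. For $a\in\{0,1\}$, choose a set $X_a\subseteq X$ of vertices above $wa$, all joined to $w$ in the same colour, with $\mu_{wa}(X_a)\ge\mu_{wa}(X)/r$. Let $\Gamma\subseteq X_0\times X_1$ be a colour class of largest measure under $\mu_{w0}\times\mu_{w1}$. For a set or tuple $A$ of vertices on one side of the bipartite graph $\Gamma$, let $N(A)$ be its common neighbourhood on the other side. Let $Z_w$ be the sum of $\mu_{w0}(S_0)\mu_{w1}(S_1)$ over all consistent subtrees $S_0\subseteq X_0$ and $S_1\subseteq X_1$ of height $k$ with $S_0\times S_1\subseteq\Gamma$. For each such pair, the subtree $(w,S_0,S_1)$ is consistent.

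In the following sums, $S_0$ runs over the consistent subtrees of height $k$ in $X_0$, and $\by$ runs over $X_1^q$ with the product weight $\mu_{w1}(\by)=\prod_i\mu_{w1}(y_i)$. Using the induction hypothesis twice, we get
\begin{align*}
Z_w=\sum_{S_0}\mu_{w0}(S_0)\,W_k(w1,N(S_0))
&\ge\alpha\sum_{S_0}\mu_{w0}(S_0)\,\mu_{w1}(N(S_0))^q-\eta\\
&=\alpha\sum_{\by}\mu_{w1}(\by)\,W_k(w0,N(\by))-\eta\\
&\ge\alpha^2\sum_{\by}\mu_{w1}(\by)\,\mu_{w0}(N(\by))^q-2\eta.
\end{align*}
The equality in the second line holds because $\by\in N(S_0)^q$ if and only if $S_0\subseteq N(\by)$. The last sum is the weighted number of homomorphisms from $K_{q,q}$ to $\Gamma$ that respect the sides. Since $\Gamma$ has relative density at least $1/r$ in $X_0\times X_1$, two applications of Jensen's inequality, as in Lemma \ref{lem:box}(i), show that this sum is at least $r^{-q^2}\mu_{w0}(X_0)^q\mu_{w1}(X_1)^q$. Thus
\[
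Z_w\ge\alpha^2r^{-q^2-2q}\mu_{w0}(X)^q\mu_{w1}(X)^q-2\eta.
\]
Summing over $w$ and applying Lemma \ref{lem:split2} gives
\[
W_{k+1}(z,X)\ge\sum_{w\in X}\mu_z(w)Z_w\ge\frac{\alpha^2r^{-q^2-2q}}{2q+1}\,\mu_z(X)^{2q+1}-2\eta-\frac{5q}{\sqrt n}.
\]
Here $q^2+2q=4^k-1$ and $2q+1=2^{k+1}-1\le r^{k+1}$, so the coefficient is at least $r^{-3\cdot4^k-k}\ge r^{-4^{k+1}}$. Also $5q\le2\cdot4^k$, so the error is at most $4^{k+1}/\sqrt n$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
For the upper bound, we use the pigeonhole principle for trees, which goes back to Hodges (see \cite{FHMST}). It says that if the vertices of a binary tree of height $1+\sum_i(k_i-1)$ are labelled with indices $i$, then for some $i$ there is a subtree of height $k_i$ with all labels equal to $i$. Indeed, let $i$ be the label of the root. Either $k_i=1$, or we apply induction on both sides of the root with $k_i$ reduced by one.

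Let $m=r^3(k-1)+1$ and $n=r^{4^{r^3k}}\ge r^{4^{m+1}}$. Then $\sqrt n\ge r^{2\cdot4^m}>4^mr^{4^m}$. Lemma \ref{lem:count}, with $X=T_n$ and $z$ the empty word, shows that there is a consistent subtree $S$ of height $m$. Label each non-leaf vertex $w$ of $S$ by the three colours of the left, right and incomparable pairs of $S$ with meet $w$, and label the leaves arbitrarily with triples of colours. There are at most $r^3$ labels, so $S$ has a subtree of height $k$ on which the label is constant. This subtree is closed under meets, and so the colour of each of its pairs depends only on the type.

For the lower bound, two colours suffice. Let $h=2^{k-3}\ge2$ and $n=2^{h/2}$. In a random tournament on $\{0,\dots,n-1\}$, the expected number of pairs $(A,A')$ of disjoint $h$-sets with all arcs directed from $A$ to $A'$ is less than $n^{2h}2^{-h^2}=1$. Fix a tournament with no such pair. Given incomparable vertices $x,y\in T_n$ with $x$ to the left of $y$, colour $\{x,y\}$ red if there is an arc from $|x|$ to $|y|$, and blue otherwise. Colour the comparable pairs arbitrarily.

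Call a subtree \emph{good} if its incomparable pairs all have the same colour. Let $(w,S_0,S_1)$ be good, and let $L_a$ be the set of levels met by $S_a$. Then $|L_0\cap L_1|\le1$, since two common levels would occur in both orders and give pairs of both colours. The level of $w$ lies in neither set, so by induction a good subtree of height $j$ meets at least $2^{j-1}$ levels. If $(w,S_0,S_1)$ is good and has height $k$, it follows that $L_0\setminus L_1$ and $L_1\setminus L_0$ both have size at least $2^{k-2}-1\ge h$. All arcs between these two sets point the same way, contrary to the choice of the tournament. Hence $P_r(k)>n=2^{2^{k-4}}$.
\end{proof}

It remains to deduce the corollary. We use the familiar device of placing a set inside a strong subtree (see \cite[Chapter 6]{Tod}).

\begin{proof}[Proof of Corollary \ref{cor:sets}]
Let $s=2m-1$ and $K=2^k+s$, and let $c$ be an $r$-colouring of the $m$-sets in $T_n$. Colour each strong subtree $\psi\colon T_s\to T_n$ by the function $A'\mapsto c(\psi(A'))$, defined on the $m$-sets in $T_s$. The number of colours depends only on $m$ and $r$. If $n\ge\twr_{3s+2}(Ck)$ for a suitable $C=C(m,r)$, then Theorem \ref{thm:mil} with $d=1$ gives a monochromatic strong subtree of height $K$. Subtrees preserve types, so we may assume that $n=K$ and that $c(\psi(A'))$ does not depend on $\psi$.

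Number the words of $T_k$ from $0$ in lexicographic order, with each word preceding its extensions, and let $\ell(u)$ be the number of $u$. Let $\theta(u)$ be the word of length $\ell(u)$ that has a $1$ in position $\ell(v)$ whenever $v1\preceq u$, and has $0$ elsewhere. Then $\theta\colon T_k\to T_K$ is a subtree. We show that $c(\theta(A))$ depends only on the type of the $m$-set $A\subseteq T_k$.

The set $F=\theta(\bar A)$ is closed under meets and has at most $s$ elements, all on different levels. Let $\lambda_0<\dots<\lambda_{s-1}<K$ consist of these levels, followed if necessary by some higher ones. We define a strong subtree $\psi$ on the levels $\lambda_j$. Its root is the lowest element of $F$. Suppose that $\psi(v)$ has been defined on level $\lambda_j$, with $j<s-1$, and let $a\in\{0,1\}$. If some words of $F$ extend $\psi(v)a$, then their meet lies in $F$ and so has length at least $\lambda_{j+1}$; we let $\psi(va)$ be its prefix of that length. Otherwise we let $\psi(va)$ be any extension of $\psi(v)a$ to level $\lambda_{j+1}$.

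By construction, every $x\in F$ on level $\lambda_j$ equals $\psi(x_{\lambda_0}\cdots x_{\lambda_{j-1}})$. So for $u\in\bar A$, the word $\psi^{-1}(\theta(u))$ has one letter for each $v\in\bar A$ preceding $u$, and that letter is $1$ exactly when $v1\preceq u$. The type of $A$ determines these relations and the lexicographic order on $\bar A$. It therefore determines $\psi^{-1}(\theta(A))$, and hence $c(\theta(A))$. Since $3s+2=6m-1$, the result follows.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

For $r\ge4$, Theorem \ref{thm:mil} and \eqref{eq:lower} place the tower height of $\Mil_r(s,k)$ between $s$ and $3s+1$. When $d=1$, starting the recursion \eqref{eq:recursion} from the linear bound of \cite{PST} lowers the upper bound to $3s-2$. We have not determined the exact height. Lemma \ref{lem:consistent} pays one exponential for the number of branches, a second for the number of ways to continue all of them, and a third to pass from an exponent to a density. The first two might be avoidable.

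\begin{problem}
Is there an absolute constant $h$ such that $\Mil_r(s,k)\le\twr_{s+h}(Ck)$ for some $C=C(b,d,r,s)$?
\end{problem}

Theorem \ref{thm:pairs} shows that colouring pairs in a tree costs exactly one exponential more than colouring pairs in a set. For $m\ge3$ and $r\ge4$, we know only that the tower height of $P_r^{(m)}(k)$ lies between $m$ and $6m-1$. The first open case is the following.

\begin{problem}
For fixed $r$, is $P_r^{(3)}(k)$ at most doubly exponential in a power of $k$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{DK} P. Dodos and V. Kanellopoulos, \emph{Ramsey Theory for Product Spaces}, Mathematical Surveys and Monographs 212, American Mathematical Society, 2016.

\bibitem{DKK} P. Dodos, V. Kanellopoulos and N. Karagiannis, A density version of the Halpern--L\"auchli theorem, \emph{Adv. Math.} 244 (2013), 955--978.

\bibitem{DKT} P. Dodos, V. Kanellopoulos and K. Tyros, Dense subsets of products of finite trees, \emph{Int. Math. Res. Not.} (2013), 924--970.

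\bibitem{Erd} P. Erd\H{o}s, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964), 183--190.

\bibitem{EHR} P. Erd\H{o}s, A. Hajnal and R. Rado, Partition relations for cardinal numbers, \emph{Acta Math. Acad. Sci. Hungar.} 16 (1965), 93--196.

\bibitem{ER} P. Erd\H{o}s and R. Rado, Combinatorial theorems on classifications of subsets of a given set, \emph{Proc. London Math. Soc.} (3) 2 (1952), 417--439.

\bibitem{FHMST} S. Fioravanti, S. Hanneke, S. Moran, H. Schefler and I. Tsubari, Ramsey theorems for trees and a general `private learning implies online learning' theorem, \emph{Proc. FOCS 2024}; arXiv:2407.07765.

\bibitem{FS} J. Fox and B. Sudakov, Dependent random choice, \emph{Random Structures Algorithms} 38 (2011), 68--99.

\bibitem{FW} H. Furstenberg and B. Weiss, Markov processes and Ramsey theory for trees, \emph{Combin. Probab. Comput.} 12 (2003), 547--563.

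\bibitem{GKS} A. Gir\~ao, G. Kronenberg and A. Scott, A multidimensional Ramsey theorem, \emph{Discrete Analysis} 2024:21.

\bibitem{GRS} R. L. Graham, B. L. Rothschild and J. H. Spencer, \emph{Ramsey Theory}, second edition, Wiley, 1990.

\bibitem{HL} J. D. Halpern and H. L\"auchli, A partition theorem, \emph{Trans. Amer. Math. Soc.} 124 (1966), 360--367.

\bibitem{M79} K. R. Milliken, A Ramsey theorem for trees, \emph{J. Combin. Theory Ser. A} 26 (1979), 215--237.

\bibitem{M81} K. R. Milliken, A partition theorem for the infinite subtrees of a tree, \emph{Trans. Amer. Math. Soc.} 263 (1981), 137--148.

\bibitem{PST} J. Pach, J. Solymosi and G. Tardos, Remarks on a Ramsey theory for trees, \emph{Combinatorica} 32 (2012), 473--482.

\bibitem{She} S. Shelah, HJ numbers revisited, arXiv:2607.14732, 2026.

\bibitem{Sok} M. Soki\'c, Bounds on trees, \emph{Discrete Math.} 311 (2011), 398--407.

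\bibitem{Tod} S. Todorcevic, \emph{Introduction to Ramsey Spaces}, Annals of Mathematics Studies 174, Princeton University Press, 2010.

\end{thebibliography}

\end{document}
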